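\documentclass{article}
\usepackage{amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{cons}[thm]{Construction}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathcal{C}at_\infty}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\T}{\mathcal{S}}
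\newcommand{\fZ}{\mathfrak{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\THH}{\mathrm{THH}}

\begin{document}

\title{On Central Bialgebras and Monoidal Structures on Comodules in $\infty$-categories}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Beardsley showed that comodules over a $(j,k)$-bialgebra in an $\E_n$-monoidal $\infty$-category $\C$ form an $\E_k$-monoidal $\infty$-category when $j+k\leq n$. We extend this to the endpoint $k=n$ and turn it into a classification: for any $\E_k$-monoidal $\C$, bialgebras in the $\E_k$-center of $\C$ are equivalent to split comonadic $\E_k$-monoidal functors to $\C$ that satisfy the projection formula. We then ask when the converse of Beardsley's theorem holds with no splitting or linearity assumption. For additive $\C$, it holds if and only if $\C\to Fun(\C,\C)$ is fully faithful. For modules over a commutative ring spectrum $R$ this says that $R\simeq\THH(R)$. Thus the converse is true in spectra and false in the derived $\infty$-categories of $\ZZ$, $\F_p$ and $\mathbb{C}$.
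\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we study which monoidal structures on an $\infty$-category of comodules come from bialgebras. Our starting point is \cite[Theorem 3.18]{bea}. Let $\C$ be $\E_n$-monoidal and let $H$ be a bialgebra in $\C$ with an $\E_j$-comultiplication and an $\E_k$-multiplication, where $j,k\geq 1$ and $j+k\leq n$. That theorem makes both $LCoMod_H(\C)$ and its forgetful functor to $\C$ into $\E_k$-monoidal objects. It requires $k\leq n-1$, and it does not say which structures arise or whether they determine $H$.

In Section \ref{sec:central} we let $\C$ be any $\E_k$-monoidal $\infty$-category, $1\leq k\leq\infty$, and take bialgebras in its center $\Z_k(\C)$. We show (Theorem \ref{thm:central}) that passing to comodules is an equivalence
\[
BiAlg_{1,k}(\Z_k(\C))\;\simeq\;
\left\{\begin{array}{c}
\E_k\text{-monoidal functors }\C\xrightarrow{s}\D\xrightarrow{U}\C\text{ with }Us\simeq id,\\
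U\text{ comonadic and satisfying the projection formula}
\end{array}\right\}.
\]
No limits, colimits or duals in $\C$ are assumed. When $\C$ is $\E_{k+1}$-monoidal, its bialgebras are canonically central and we recover Beardsley's structures.

In Section \ref{sec:converse} we consider the statement one would most like to have, in which neither a section nor a center appears. For a coalgebra $H$ in an $\E_{k+1}$-monoidal $\C$, Beardsley's construction is a map of spaces
\[
\beta_H\colon
\left\{\begin{array}{c}(1,k)\text{-bialgebra}\\ \text{structures on }H\end{array}\right\}
\longrightarrow
\left\{\begin{array}{c}\E_k\text{-monoidal structures on }LCoMod_H(\C)\\ \text{lifting the tensor product of }\C\end{array}\right\}.
\]
For ordinary vector spaces it is classical that this is a bijection. We prove that every $\beta_H$ is an equivalence if the functor $v\mapsto v\otimes-$ from $\C$ to $Fun(\C,\C)$ is fully faithful, and that for additive $\C$ this condition is also necessary (Theorem \ref{thm:converse}). If $\C$ is stable and the condition fails, then some $\beta_H$ is not even surjective on components. The condition does not depend on $k$. For modules over a commutative ring spectrum $R$ it says that $R\to\THH(R)$ is an equivalence, so it holds in the derived $\infty$-category of a field exactly when that field is algebraic over $\mathbb{Q}$ (Corollary \ref{cor:thh}). Both theorems have duals for modules.

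Section \ref{sec:examples} contains examples. Thom spectra give comodule algebras at the endpoint $k=n$. For every finite $k$, central bialgebras produce monoidal structures that no bialgebra in $\C$ produces, even for a symmetric monoidal $\C$. Finally, over $\F_p$ every $\E_1$-structure is equivalent to one given by a central bialgebra, while over $\F_2$ the corresponding statement is false for all $k\geq2$.

The existence of monoidal structures on comodules is by now known in great generality. Torii \cite{torii} treats other operads and duoidal $\infty$-categories. Heine \cite{heine} treats algebras over oplax $\E_k$-monoidal monads and proves a duality between monads and monadic morphisms; the existence part of Theorem \ref{thm:central} can be viewed as a case of his work. Our contribution is to decide when the structure on the comonad comes from an object. Reconstruction for $\C$-linear functors (Proposition \ref{prop:linear}) is a variant of results of Lurie \cite[\S4.8.5]{ha} and Heine. For ordinary categories and $k=1$, Theorem \ref{thm:central} is dual to the description of central bialgebras as augmented bimonads by Brugui\`eres, Lack and Virelizier \cite[Theorem 5.17]{blv}, which is our model. Johnson-Freyd and Reutter \cite{jfr} construct Hopf algebras in $\E_2$-monoidal $\infty$-categories from adjunctible retracts, and ask for a universal property of that construction. This is closely related to our case $k=1$, although we do not compare the two constructions. The idea that non-linear natural transformations interfere with reconstruction is due to Pareigis \cite{pareigis}, for ordinary categories. To our knowledge Theorem \ref{thm:central} for $\infty$-categories, and the criterion of Theorem \ref{thm:converse}, are new.

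Two questions are not settled here. We prove necessity in Theorem \ref{thm:converse} only for additive $\C$. We also do not classify structures that are more commutative than the forgetful functor, which would be the analogue of $R$-matrices.

\section{Background}\label{sec:background}

We work in the setting of \cite{ha} and mostly keep the notation of \cite{bea}. Fix $1\leq k\leq\infty$. After enlarging the universe we may treat any given $\infty$-category as small.

An $\E_k$-monoid in an $\infty$-category with finite products is a functor out of $\E_k^\otimes$ satisfying the Segal condition \cite[\S2.4.2]{ha}. Let $\A$ be the $\infty$-category of $\E_k$-monoids in $\Cat$, that is, of $\E_k$-monoidal $\infty$-categories and strong monoidal functors. It is presentable, the point is a zero object, and its limits and sifted colimits are computed in $\Cat$ \cite[\S\S3.2.1--3.2.3]{ha}.

By additivity \cite[5.1.2.2]{ha}, an $\E_{k+1}$-monoidal $\infty$-category $\V$ is an object of $Alg(\A)$, or equivalently an $\E_k$-monoid in $Alg(\Cat)$. Hence $CoAlg(\V)$ is $\E_k$-monoidal, and $BiAlg_{1,k}(\V)=Alg_{\E_k}(CoAlg(\V))$. A $(j,k)$-bialgebra has an underlying $(1,k)$-bialgebra with the same comodules, so we only consider $j=1$. We write actions with a dot and a fixed binary operation of $\E_k$ as $\otimes$. For $\N\in RMod_\V(\A)$ the interchange law gives an equivalence
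\begin{equation}\label{eq:EH}
n\cdot v\simeq n\otimes(\one\cdot v),
\end{equation}
natural in $n$, $v$ and $\N$.

\begin{defi}
If $U\colon\D\to\C$ has a right adjoint $U^R$, put $T_U=UU^R$. Let $U'\colon\D'\to\C$ be another such functor. A functor $F\colon\D'\to\D$ over $\C$ has a mate $FU'^R\to U^R$, and applying $U$ gives $T(F)\colon T_{U'}\to T_U$. We call $F$ \emph{adjointable} if its mate is an equivalence.
\end{defi}

When $U$ is conservative, $F$ is adjointable if and only if $T(F)$ is an equivalence. An adjointable functor between comonadic functors is an equivalence \cite[4.7.3.16]{ha}. If $G\colon\C\to\M$ is a functor to a left $\V$-module and $v\in\V$, then precomposition with $U\dashv U^R$ gives
\begin{equation}\label{eq:mate}
\Map(GU,\,v\cdot GU)\simeq\Map(GT_U,\,v\cdot G).
\end{equation}
We say that a linear functor of right modules has a \emph{linear right adjoint} if it has a right adjoint $r$ and the canonical maps $r(x)\cdot v\to r(x\cdot v)$ are equivalences. In that case $r$, the unit and the counit are all linear \cite[7.3.2.7]{ha}. The same applies to left modules.

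For an object $x$ of a left $\V$-module $\M$ and $K\in CoAlg(\V)$, let $Coact_K(x)$ be the fiber of $LCoMod_K(\M)\to\M$ over $x$. Comodules commute with limits and cotensors in $\M$. Therefore the space of lifts of $G\colon\D\to\M$ to $LCoMod_K(\M)$ is $Coact_K(G)$, formed in $Fun(\D,\M)$. The same is true for functors linear over an additional right action. We use the following duals of \cite[4.7.1.34, 4.7.1.40--42]{ha}.

\begin{prop}[Lurie]\label{prop:coact}
Let $x$ be an object of a left $\V$-module.
\begin{enumerate}
\item If a $\V$-linear functor $\Psi$ induces equivalences $\Map(x,v\cdot x)\to\Map(\Psi x,v\cdot\Psi x)$ for all $v$, then it induces equivalences $Coact_K(x)\to Coact_K(\Psi x)$ for all $K$.
\item A map $x\to H\cdot x$ which corepresents $v\mapsto\Map(x,v\cdot x)$ underlies a coaction of a coalgebra $H$. Any coaction whose underlying map has this property induces equivalences $\Map_{CoAlg(\V)}(H,K)\to Coact_K(x)$ for all $K$.
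\end{enumerate}
\end{prop}

We also need centers. The first two parts below are \cite[5.3.1.8, 5.3.1.15, 5.3.1.30]{ha} applied to $\Cat$. For the enveloping algebra see \cite[\S2]{francis}.

\begin{prop}[Lurie, Francis]\label{prop:center}
Let $s\colon\C\to\D$ be a morphism of $\A$.
\begin{enumerate}
\item There is a centralizer $\fZ(\D)\in\A$ with $\Map_\A(\mathcal B,\fZ(\D))\simeq\Map_{\A_{\C/}}(\mathcal B\times\C,\D)$, naturally in $\mathcal B\in\A$. The center $\Z_k(\C)=\fZ(\C)$ is an object of $Alg(\A)$, and it is universal among those acting on $\C$.
\item The underlying $\infty$-category of $\fZ(\D)$ is that of morphisms of $\E_k$-$\C$-modules from $\C$ to $\D$. The universal functor $\fZ(\D)\times\C\to\D$ is evaluation.
\item The $\E_k$-$\C$-modules in $\Cat$ are the left modules over a monoidal $\infty$-category $\W$, the free such module on a point. Thus $\fZ(\D)\simeq Fun_\W(\C,\D)$.
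\end{enumerate}
\end{prop}

\begin{rem}\label{rem:envelope}
The objects $\phi(c_1,\ldots,c_r,\one)$ of $\W$, with $\phi\in\E_k(r+1)$ and $c_i\in\C$, span a submodule containing the generator. They therefore exhaust $\W$. So each object of $\W$ acts on $\D$ as $s(y)\otimes-\otimes s(y')$ for some $y,y'\in\C$, naturally in $\D\in\A_{\C/}$.

Evaluation at the unit, $ev\colon\fZ(\D)\to\D$, is $\E_k$-monoidal. It is conservative because $z(x)\simeq z(\one)\otimes s(x)$. The action of $\Z_k(\C)$ on $\C$ is right $\C$-linear, so it factors through a monoidal functor $\Z_k(\C)\to Fun_\C(\C,\C)\simeq\C$. In particular, the comodules in $\C$ over a coalgebra of $\Z_k(\C)$ are the comodules over its image in $CoAlg(\C)$.
\end{rem}

\section{Central Bialgebras}\label{sec:central}

\subsection{Comodules in Families}

We begin by carrying out the construction of \cite[Proposition 3.16]{bea} universally.

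\begin{cons}\label{cons:L}
Let $\PP\to Alg(\Cat)$ be the cocartesian fibration classified by $CoAlg$. Its objects are pairs $(\V,H)$. A morphism $(\V,H)\to(\V',K)$ consists of a monoidal functor $F$ and a coalgebra map $FH\to K$. Let $\QQ=\PP\times_{Alg(\Cat)}LMod(\Cat)$, with objects $(\V,H,\M)$.

For each $(\V,\M)$ the functor $LCoMod(\M)\to CoAlg(\V)$ is a cocartesian fibration, whose cocartesian edges are those that become invertible in $\M$ \cite[4.2.3.2]{ha}. Morphisms of pairs $(\V,\M)$ preserve these edges. By \cite[A.1.8]{hms}, these fibrations assemble to a cocartesian fibration over $\QQ$. Straightening it together with the forgetful functor gives
\[
\QQ\to Fun(\Delta^1,\Cat),\qquad(\V,H,\M)\mapsto\big(LCoMod_H(\M)\to\M\big).
\]
A morphism of $\QQ$ acts by applying the functor of modules and then corestricting. This functor preserves finite products.

An $\E_k$-monoid in $\PP$ over $\V\in Alg(\A)$ is a section of $CoAlg(\V)^\otimes\to\E_k^\otimes$ that preserves inert maps, which is to say a bialgebra. Passing to $\E_k$-monoids therefore gives
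\begin{equation}\label{eq:L}
BiAlg_{1,k}(\V)\times LMod_\V(\A)\to Fun(\Delta^1,\A).
\end{equation}
For $\M=\V$ this is the structure of \cite[Theorem 3.18]{bea}.

Multiplication by the objects $(\ast,\ast,\mathcal B)$ of $\QQ$ shows that $LCoMod_H(-)$ is linear for the right action of $\Cat$ by products. Similarly, \eqref{eq:L} is $\A$-linear in its second variable. Applying this to the regular bimodule makes $LCoMod_H(\V)\to\V$ a map of right $\V$-modules, functorially in $(\V,H)\in\PP$. Applying it to the bar resolution of $\M$ gives a map over $\M$,
\begin{equation}\label{eq:assembly}
\alpha_H\colon LCoMod_H(\V)\otimes_\V\M\to LCoMod_H(\M),\qquad[n,x]\mapsto n\cdot x,
\end{equation}
which is natural in $H$ and lies in $\A$ when the input does.
\end{cons}

The forgetful functor from $LCoMod_H(\M)$ is comonadic, with right adjoint the cofree comodule $x\mapsto H\cdot x$. A $\V$-linear functor commutes with the formation of cofree comodules.

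\begin{lem}\label{lem:invariance}
Let $\V$ act on $\C$, let $K\in CoAlg(\V)$, and let $F\colon\D'\to\D$ be adjointable over $\C$. Then restriction along $F$ is an equivalence
\[
\Map_{/\C}(\D,LCoMod_K(\C))\to\Map_{/\C}(\D',LCoMod_K(\C)).
\]
If the action and $F$ lie in $\A$ and $K$ is a bialgebra, the same holds for mapping spaces in $\A_{/\C}$.
\end{lem}

\begin{proof}
Let $G\colon\C\to\M$ be any functor to a left $\V$-module. Under \eqref{eq:mate}, the restriction map $\Map(GU,v\cdot GU)\to\Map(GU',v\cdot GU')$ is precomposition with $GT(F)$, so it is an equivalence. By Proposition \ref{prop:coact}(1), $GU$ and $GU'$ have the same lifts to $LCoMod_K(\M)$. The case $G=id$ is the first claim.

For the second, regard $\A$ as a full subcategory of $Fun(\E_k^\otimes,\Cat)$. Its mapping spaces are then ends \cite[5.1]{ghn}. So the space of maps from $\D$ to $LCoMod_K(\C)$ in $\A_{/\C}$ is a limit, over the twisted arrows $\phi\colon\langle a\rangle\to\langle b\rangle$ of $\E_k^\otimes$, of the spaces of lifts of $\phi_!U^{\times a}$ to $LCoMod_K(\C)^{\times b}$. Since $F^{\times a}$ is adjointable, the first paragraph with $G=\phi_!$ applies to each term.
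\end{proof}

For a monoidal $\V$, let $\RR_\V\subseteq RMod_\V(\Cat)_{/\V}$ be the full subcategory of those $u\colon\N\to\V$ that have a linear right adjoint. For $\V\in Alg(\A)$, let $\RR^k_\V$ be its preimage in $RMod_\V(\A)_{/\V}$.

\begin{prop}\label{prop:linear}
The functor $CoAlg(\V)\to\RR_\V$ given by $K\mapsto LCoMod_K(\V)$ is fully faithful. It has a left adjoint $L$ with adjointable unit, and $L\N$ has underlying object $T_u(\one)$. If $\V\in Alg(\A)$, the same statements hold for $BiAlg_{1,k}(\V)\to\RR^k_\V$.
\end{prop}

\begin{proof}
Let $\RR$ be the $\infty$-category of triples $(\V,\N,u)$ with $(\N,u)\in\RR_\V$. A morphism is a monoidal functor $F\colon\V\to\V'$ together with a $\V$-linear functor $\N\to\N'$ covering it. Construction \ref{cons:L} gives a product-preserving functor $\iota\colon\PP\to\RR$ over $Alg(\Cat)$.

The space of morphisms $(\V,\N,u)\to\iota(\V',K)$ over a given $F$ is $Coact_K(Fu)$, formed in $Fun_\V(\N,\V')$. The adjunction $u\dashv u^R$ is linear, and evaluation at $\one$ identifies $Fun_\V(\V,\V')$ with $\V'$. Hence for $v\in\V'$ the linear form of \eqref{eq:mate} reads
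\[
\Map(Fu,v\cdot Fu)\simeq\Map(FT_u,v\cdot F)\simeq\Map_{\V'}(FT_u(\one),v).
\]
If $\eta\colon\N\to LCoMod_H(\V)$ is a linear lift of $u$, then the induced $FH$-coaction on $Fu$ corresponds under this equivalence to $F(T(\eta)_\one)$. By linearity, $\eta$ is adjointable exactly when $T(\eta)_\one$ is an equivalence.

Take $F=id$. Proposition \ref{prop:coact}(2) then produces an adjointable $\eta$ with $H=T_u(\one)$. For general $F$, the same proposition shows that any adjointable $\eta$ induces equivalences $\Map(FH,K)\simeq Coact_K(Fu)$. Thus $\iota$ has a left adjoint $L$, and the units are exactly the adjointable lifts over identities of $Alg(\Cat)$.

The identity of $LCoMod_H(\V)$ is adjointable, so $\iota$ is fully faithful. Products of adjointable functors are adjointable, so $L$ preserves finite products. The adjunction therefore passes to $\E_k$-monoids. Taking fibers over $\V$, before and after doing so, gives the two claims.
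\end{proof}

\subsection{Tensor Products of Comodules over Central Bialgebras}

Fix $\C\in\A$ and write $\Z=\Z_k(\C)$. A \emph{central bialgebra} is an object of $BiAlg_{1,k}(\Z)$.

\begin{defi}\label{def:fiber}
A \emph{split fiber functor} is an object $\C\xrightarrow{s}\D\xrightarrow{U}\C$ of $(\A_{\C/})_{/\C}$ such that $U$ has a right adjoint and the \emph{projection formula} holds. The latter means that the maps
\[
U^R(x)\otimes s(y)\to U^R(x\otimes y),\qquad s(y)\otimes U^R(x)\to U^R(y\otimes x)
\]
obtained from the counit are equivalences for all $x,y\in\C$. These objects span a full subcategory $Fib_k(\C)$.
\end{defi}

\begin{lem}\label{lem:exists}
The assignment $K\mapsto LCoMod_K(\C)$ defines a functor $BiAlg_{1,k}(\Z)\to Fib_k(\C)$.
\end{lem}

\begin{proof}
Apply \eqref{eq:L} to the action of $\Z$ on $\C$ to get a functor to $\A_{/\C}$. The unit bialgebra is initial and $LCoMod_\one(\C)\simeq\C$, which provides the sections $s$. By the unit axiom for $K$, the endofunctor $-\otimes s(y)$ of $LCoMod_K(\C)$ is induced by the $\Z$-linear endofunctor $-\otimes y$ of $\C$. It therefore commutes with the cofree comodule functor, and this is the projection formula. The other side is symmetric.
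\end{proof}

To go in the other direction, we use centralizers to move the problem from $\C$ to $\Z$, where Proposition \ref{prop:linear} applies. The module $\Z$ is initial in $RMod_\Z(\A)$, being free on the zero object. Hence $\Lambda\N=\N\otimes_\Z\C$ defines a functor $\Lambda\colon RMod_\Z(\A)\to\A_{\C/}$.

\begin{lem}\label{lem:adjunction}
The functor $\Lambda$ has a right adjoint which lifts $\fZ$ and sends $\C$ to the regular module $\Z$. There is an induced adjunction
\[
\Lambda\colon RMod_\Z(\A)_{/\Z}\rightleftarrows(\A_{\C/})_{/\C}\colon\fZ.
\]
\end{lem}

\begin{proof}
The monad $-\times\Z$ preserves sifted colimits, so $RMod_\Z(\A)$ is presentable. The functor $\Lambda$ preserves sifted colimits. Its composite with the free module functor is $\mathcal B\mapsto\mathcal B\times\C$, which is left adjoint to $\fZ$. So $\Lambda$ preserves finite coproducts of free modules. Resolving by free modules shows that it preserves all finite coproducts, and hence all colimits. Its right adjoint lifts $\fZ$ by uniqueness of adjoints. The unit $\Z\to\fZ\Lambda\Z=\fZ(\C)$ classifies the action of $\Z$ on $\C$, and is an equivalence by Proposition \ref{prop:center}(1).
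\end{proof}

\begin{lem}\label{lem:Z}
If $\D\in Fib_k(\C)$, then $\fZ(\D)\in\RR^k_\Z$ and $\fZ(U)^R$ is postcomposition with $U^R$. If $U$ is comonadic, then so is $\fZ(U)$.
\end{lem}

\begin{proof}
By Remark \ref{rem:envelope}, the projection formula says that $U^R$ is a $\W$-linear right adjoint of $U$. Applying $Fun_\W(\C,-)$ gives the right adjoint of $\fZ(U)$, and shows that $ev$ commutes with the right adjoints. By \eqref{eq:EH}, $ev$ carries the map $\fZ(U)^R(z)\cdot z'\to\fZ(U)^R(z\cdot z')$ to the first map of Definition \ref{def:fiber}, with $x=ev(z)$ and $y=ev(z')$. Since $ev$ is conservative, $\fZ(U)^R$ is $\Z$-linear.

Now suppose that $U$ is comonadic. Then $\fZ(U)$ is conservative. A $\fZ(U)$-split cosimplicial object is pointwise $U$-split, so it has a pointwise limit which is preserved by $U$. The action of each object of $\W$ on $\D$ preserves limits of $U$-split cosimplicial objects. Indeed, this can be checked after applying $U$, where the limit is split. The pointwise limit is therefore a limit in $Fun_\W(\C,\D)$, and $\fZ(U)$ preserves it. The Barr--Beck theorem \cite[4.7.3.5]{ha} finishes the proof.
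\end{proof}

\begin{lem}\label{lem:transpose}
Let $(\N,u)\in\RR^k_\Z$ and $\D\in Fib_k(\C)$. Then $\Lambda\N\to\C$ has a right adjoint. A morphism $F\colon\Lambda\N\to\D$ in $(\A_{\C/})_{/\C}$ is adjointable if and only if its adjunct $F^\flat\colon\N\to\fZ(\D)$ is adjointable.
\end{lem}

\begin{proof}
On underlying $\infty$-categories, $-\otimes_\Z\C$ commutes with products by a fixed $\infty$-category. It therefore takes linear natural transformations to natural transformations, and linear adjunctions to adjunctions. So $\Lambda\N\to\C$ has right adjoint $x\mapsto[u^R(\one),x]$, with counit induced by that of $u$.

We have $F[n,x]\simeq F^\flat(n)(x)$, and $\fZ(U)^R(\one)$ is the functor $U^R$ by Lemma \ref{lem:Z}. Hence the mate of $F$ at $x$ is the value at $x$ of the map $F^\flat u^R(\one)\to\fZ(U)^R(\one)$. This map is the mate of $F^\flat$ at $\one$. The mate of $F^\flat$ is $\Z$-linear, so it is an equivalence if and only if it is one at $\one$.
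\end{proof}

\begin{thm}\label{thm:central}
Let $1\leq k\leq\infty$ and let $\C$ be any $\E_k$-monoidal $\infty$-category. Then
\[
BiAlg_{1,k}(\Z_k(\C))\to Fib_k(\C),\qquad K\mapsto LCoMod_K(\C),
\]
is fully faithful, and its essential image consists of the split fiber functors for which $U$ is comonadic. It has a left adjoint $\D\mapsto H_\D$. The underlying object of $H_\D$ in $\C$ is $UU^R(\one)$, and the unit $\D\to LCoMod_{H_\D}(\C)$ is adjointable.
\end{thm}

\begin{proof}
Consider the map $\alpha_K\colon\Lambda LCoMod_K(\Z)\to LCoMod_K(\C)$ of \eqref{eq:assembly}. It lies under $\C$ by naturality in $K$. It is adjointable, because the $\Z$-linear functor $-\cdot x\colon\Z\to\C$ takes the cofree comodule $K$ to the cofree comodule $K\cdot x$. By Lemmas \ref{lem:Z} and \ref{lem:transpose}, $\alpha_K^\flat$ is an adjointable functor between comonadic functors. So, naturally in $K$,
\begin{equation}\label{eq:Zcomod}
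LCoMod_K(\Z)\simeq\fZ(LCoMod_K(\C)).
\end{equation}

Let $\D\in Fib_k(\C)$. The counit $\Lambda\fZ\D\to\D$ is adjointable by Lemma \ref{lem:transpose}, since its adjunct is the identity. By Lemma \ref{lem:invariance}, it induces an equivalence on spaces of maps to $LCoMod_K(\C)$ in $\A_{/\C}$. Taking fibers over the section, it does so in $(\A_{\C/})_{/\C}$ as well. We obtain natural equivalences
\begin{align*}
\Map(\D,LCoMod_K(\C))&\simeq\Map(\Lambda\fZ\D,LCoMod_K(\C))\\
&\simeq\Map_{\RR^k_\Z}(\fZ\D,LCoMod_K(\Z))\\
&\simeq\Map_{BiAlg_{1,k}(\Z)}(L\fZ\D,K).
\end{align*}
The second uses Lemma \ref{lem:adjunction} and \eqref{eq:Zcomod}, and the third is Proposition \ref{prop:linear}.

Thus $H_\D=L\fZ\D$ is a left adjoint. Its underlying object in $\Z\simeq Fun_\W(\C,\C)$ is $UU^R$. By \eqref{eq:Zcomod} the counit of this adjunction is the counit of $L$, which is an equivalence. This proves full faithfulness.

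If $\eta\colon\D\to LCoMod_{H_\D}(\C)$ is the unit, then $\fZ(\eta)$ is the unit of $L$, and so is adjointable. By Lemma \ref{lem:Z}, the mate of $\fZ(\eta)$ at $\one$ is the mate of $\eta$. Hence $\eta$ is adjointable. It is therefore an equivalence exactly when $U$ is comonadic.
\end{proof}

\noindent Since $\Z_k(\C^{op})\simeq\Z_k(\C)^{op}$, the theorem has the following counterpart for modules.

\begin{cor}
For any $\E_k$-monoidal $\C$, the functor $K\mapsto LMod_K(\C)$ identifies $CoAlg_{\E_k}(Alg(\Z_k(\C)))^{op}$ with the full subcategory of $(\A_{\C/})_{/\C}$ on which $U$ is monadic and its left adjoint satisfies the projection formula.
\end{cor}

\begin{rem}
If $\C$ is $\E_{k+1}$-monoidal, its action on itself is classified by an $\E_{k+1}$-monoidal functor $\C\to\Z_k(\C)$. Composing with this functor recovers \cite[Theorem 3.18]{bea}. For an $\E_n$-monoidal $\C$, Theorem \ref{thm:central} covers all $1\leq k\leq n$. This is the whole range in which one can ask for a functor to $\C$ to be $\E_k$-monoidal.
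\end{rem}

\section{The Converse Without Linearity}\label{sec:converse}

In this section $\C$ is $\E_{k+1}$-monoidal, and we write $\otimes$ for all of its products. Let $\lambda\colon\C\to Fun(\C,\C)$ be the functor $v\mapsto v\otimes-$.

\begin{defi}
For $H\in CoAlg(\C)$, let $Bi_k(H)$ be the fiber of $BiAlg_{1,k}(\C)\to CoAlg(\C)$ over $H$. Let $Mon_k(H)$ be the fiber of $\A_{/\C}\to(\Cat)_{/\C}$ over the forgetful functor $LCoMod_H(\C)\to\C$. Both are spaces, and \eqref{eq:L} gives a map $\beta_H\colon Bi_k(H)\to Mon_k(H)$.
\end{defi}

We will need a bialgebra built from finite sums that contains two copies of a given coalgebra.

\begin{lem}\label{lem:twocopies}
Suppose that $\C$ has finite coproducts, preserved by $\otimes$ in each variable, and let $K\in CoAlg(\C)$. There is a $(1,k)$-bialgebra $H$ whose underlying coalgebra is a coproduct of two copies $K_0,K_1$ of $K$ and four copies of $\one$, with the following property. For the inclusion $g\colon\one\to H$ of one of the latter summands, right multiplication by $g$ maps $K_0$ identically to $K_1$.
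\end{lem}

\begin{proof}
The $\E_k$-monoidal $\infty$-category $CoAlg(\C)$ has finite coproducts, computed in $\C$ and preserved by $\otimes$ in each variable. Its unit is terminal. Let $\mathcal K$ be obtained from it by freely adjoining sifted colimits. By \cite[4.8.1.10]{ha}, $\mathcal K$ is presentably $\E_k$-monoidal. The embedding $CoAlg(\C)\to\mathcal K$ is $\E_k$-monoidal and preserves finite coproducts and the terminal object.

Let $\Gamma=\{1,\epsilon,0\}$ be the commutative monoid with $0$ absorbing and $\epsilon^2=0$, and give $Fun(\Gamma,\mathcal K)$ the Day convolution. The free $\E_k$-algebra on $K$ placed in degree $\epsilon$ has value $\one$ at $1$ and value $K$ at $\epsilon$. Consider the localization that replaces the value at $0$ by the terminal object. It is compatible with convolution, because the values of a convolution at $1$ and $\epsilon$ do not involve the values of the factors at $0$. Localizing the free algebra \cite[2.2.1.9]{ha} gives a lax $\E_k$-monoidal functor $\Gamma\to\mathcal K$ with values $\one,K,\one$.

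Restrict this functor along the projection $\Gamma\times\ZZ/2\to\Gamma$, and let $H$ be its colimit. This is an $\E_k$-algebra \cite[Theorem 2.8]{acb}. It is a finite coproduct of objects of $CoAlg(\C)$, so it lies in $CoAlg(\C)$. Let $K_i$ be the summand indexed by $(\epsilon,i)$, and let $g$ include the summand indexed by $(1,\bar1)$. The last claim follows from the unit axiom.
\end{proof}

\begin{thm}\label{thm:converse}
Let $1\leq k\leq\infty$ and let $\C$ be $\E_{k+1}$-monoidal. Consider the following conditions.
\begin{enumerate}
\item The functor $\lambda\colon\C\to Fun(\C,\C)$ is fully faithful.
\item For every coalgebra $H$, the map $\beta_H$ is an equivalence.
\item For every coalgebra $H$, the map $\beta_H$ is surjective on $\pi_0$.
\end{enumerate}
Then (1) implies (2). If $\C$ is additive and $\otimes$ is additive in each variable, then (1) and (2) are equivalent. If $\C$ is stable and $\otimes$ is exact in each variable, then all three conditions are equivalent.
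\end{thm}

\begin{proof}
Assume (1). The functor $(\V,H)\mapsto(LCoMod_H(\V)\to\V)$ preserves products, so it gives a map of $\infty$-operads $\PP^\times\to Fun(\Delta^1,\Cat)^\times$ over $Alg(\Cat)^\times\to\Cat^\times$. Pull this back along the $\E_k$-algebra $\C$. The result is a map of $\infty$-operads over $\E_k^\otimes$. On colors it is $CoAlg(\C)\to(\Cat)_{/\C}$, and on $\E_k$-algebras it is $BiAlg_{1,k}(\C)\to\A_{/\C}$. It suffices to prove that it is an equivalence on all spaces of operations. It then identifies its source with a full suboperad, so the two forgetful functors defining $Bi_k(H)$ and $Mon_k(H)$ have the same fibers.

Fix $\phi\in\E_k(r)$ with $r\geq0$, and let $G\colon\C^{\times r}\to\C$ be the corresponding monoidal functor. Let $\underline H\in CoAlg(\C^{\times r})$, with forgetful functor $U$ on its comodules. The map on operations over $\phi$ is
\[
\Map_{CoAlg(\C)}(G\underline H,K)\to Coact_K(GU).
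\]
By Proposition \ref{prop:coact}(2) and \eqref{eq:mate}, it is an equivalence provided that the maps
\[
\Map(G\underline H,v)\to\Map(G\underline H\otimes G,\,v\otimes G)
\]
are equivalences for all $v$. Since $\E_{k+1}(r)$ is connected, $G$ is equivalent to the iterated tensor product. So $v\mapsto v\otimes G$ is equivalent to the $r$-fold composite
\[
\C\to Fun(\C,\C)\to Fun(\C,Fun(\C,\C))\to\cdots\to Fun(\C^{\times r},\C),
\]
in which each functor is postcomposition with $\lambda$. This composite is fully faithful, which proves (2).

Now let $\C$ be additive, fix $v,w\in\C$, and put $X=\Map(\lambda v,\lambda w)$. We will construct a coalgebra $H$ and maps
\[
X\xrightarrow{\;e\;}Mon_k(H)\xrightarrow{\;\rho\;}X
\]
such that $\rho e\simeq id$ and $\rho\beta_H$ factors through $\lambda\colon\Map(v,w)\to X$.

\emph{The coalgebra.} Put $c=v\oplus w$, and let $\N$ be the comma $\infty$-category of triples $(a,b,\varphi\colon a\to c\otimes b)$. It is a right $\C$-module, and $u(a,b,\varphi)=a\oplus b$ is a linear functor to $\C$. It has the linear right adjoint
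\[
u^R(y)=\big(y\oplus(c\otimes y),\;y,\;pr_2\big).
\]
Indeed, a map from $(a,b,\varphi)$ to this object is freely determined by maps $f_a\colon a\to y$ and $f_b\colon b\to y$, the remaining component being $(c\otimes f_b)\varphi$. Proposition \ref{prop:linear} gives a coalgebra $K$ with underlying object $\one\oplus c\oplus\one$, and an adjointable functor $\N\to LCoMod_K(\C)$. Let $H$ and $g$ be as in Lemma \ref{lem:twocopies}, and let $\xi_0\in Mon_k(H)$ be the image of the bialgebra structure given there. Write $\D=LCoMod_H(\C)$, and let $T=\lambda H$ be its comonad.

\emph{The map $e$.} A point $\theta\in X$ gives the automorphism $\tau_\theta=\left(\begin{smallmatrix}1&0\\ \theta&1\end{smallmatrix}\right)$ of $\lambda c$. This in turn gives an automorphism $(a,b,\varphi)\mapsto(a,b,\tau_\theta\varphi)$ of $\N$ over $\C$. By the description of maps into $u^R(y)$ above, it induces $1\oplus\tau_\theta\oplus1$ on $T_u=\lambda K$.

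Write $H=K_1\sqcup H'$. Corestriction and direct sum give a functor over $\C$,
\[
J\colon\N\times LCoMod_{H'}(\C)\to\D,
\]
where the source maps to $\C$ by the sum of the two functors to $\C$. The map $T(J)$ is the canonical equivalence $\lambda K_1\oplus\lambda H'\to\lambda H$, so $J$ is adjointable. By Lemma \ref{lem:invariance}, our automorphism of $\N$ and the identity of $LCoMod_{H'}(\C)$ extend along $J$ to an endofunctor $\Theta_\theta$ of $\D$ over $\C$. The space of such extensions is contractible, so $\Theta_\theta$ is natural in $\theta$. The transformation $t_\theta=T(\Theta_\theta)$ is $1\oplus\tau_\theta\oplus1$ on $\lambda K_1$ and the identity on $\lambda H'$. It is invertible, so $\Theta_\theta$ is an equivalence. Let $e(\theta)$ be the transport of $\xi_0$ along $\Theta_\theta$.

\emph{The map $\rho$.} A point $\xi\in Mon_k(H)$ makes the right adjoint of $\D\to\C$ lax monoidal. This gives natural maps $\mu^\xi_{y,z}\colon Ty\otimes Tz\to T(y\otimes z)$. Define an endomorphism $m^\xi$ of $T$ by
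\[
m^\xi_y=\mu^\xi_{y,\one}\circ(Ty\otimes g).
\]
Let $\rho(\xi)\in X$ be the matrix entry of $m^\xi$ from the summand $\lambda v$ of $\lambda K_0$ to the summand $\lambda w$ of $\lambda K_1$.

If $\xi$ is the image of a bialgebra structure with multiplication $\mu$, then $\mu^\xi_{y,z}$ is the composite
\[
H\otimes y\otimes H\otimes z\simeq H\otimes H\otimes y\otimes z\xrightarrow{\mu\otimes y\otimes z}H\otimes y\otimes z.
\]
Hence $m^\xi\simeq\lambda(\mu\circ(H\otimes g))$, naturally in the bialgebra structure. This shows that $\rho\beta_H$ factors through $\Map(v,w)$.

On the other hand, $\Theta_\theta$ is a monoidal equivalence over $\C$ from $\xi_0$ to $e(\theta)$, so
\[
\mu^{e(\theta)}\simeq t_\theta\circ\mu^{\xi_0}\circ(t_\theta^{-1}\otimes t_\theta^{-1}).
\]
Since $g$ factors through $H'$, it is fixed by $t_\theta$, and therefore $m^{e(\theta)}\simeq t_\theta\, m^{\xi_0}\,t_\theta^{-1}$. Now $t_\theta$ is the identity on $\lambda K_0$, and $m^{\xi_0}$ maps $\lambda K_0$ identically to $\lambda K_1$. The block of $m^{e(\theta)}$ from $\lambda K_0$ to $\lambda K_1$ is thus $1\oplus\tau_\theta\oplus1$. These identifications are natural in $\theta$, so $\rho e\simeq id$.

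\emph{Conclusion.} The map $\Map(v,w)\to X$ always has a retraction, given by evaluation at $\one$. If $\beta_H$ is an equivalence, then $id_X\simeq\rho\beta_H\beta_H^{-1}e$ factors through this map. It then also has a section, and so is an equivalence. This proves that (2) implies (1).

If $\beta_H$ is only surjective on $\pi_0$, the same argument shows that $\Map(v,w)\to X$ is bijective on $\pi_0$. In the stable case $\lambda$ is exact, and applying this to all suspensions of $v$ shows that (3) implies (1).
\end{proof}

\begin{rem}
Condition (1) and the additional hypotheses are unchanged by passing to $\C^{op}$. The theorem therefore also holds for $\E_k$-monoidal structures on $LMod_H(\C)\to\C$ and $\E_k$-coalgebra structures on $H\in Alg(\C)$. Condition (1) holds for spaces and for the ordinary category of modules over a commutative ring. In the second case it says that modules form a full subcategory of bimodules. The derived situation is quite different.
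\end{rem}

\begin{cor}\label{cor:thh}
Let $R$ be a commutative ring spectrum, let $\C=LMod_R$, and let $1\leq k\leq\infty$. Conditions (2) and (3) of Theorem \ref{thm:converse} are each equivalent to the unit $R\to\THH(R)$ being an equivalence. They hold for the sphere spectrum and fail for $\ZZ$. They hold for a field if and only if it is algebraic over $\mathbb{Q}$.
\end{cor}

\begin{proof}
The functor $\lambda$ lands in the full subcategory of colimit-preserving functors, which is $LMod_{R\otimes R}$ by \cite[7.1.2.4]{ha}. It is then restriction along $R\otimes R\to R$. This is fully faithful exactly when the counit $R\otimes_{R\otimes R}M\to M$ is an equivalence for all $M$. It suffices to check $M=R$, where the counit is the retraction $\THH(R)\to R$ of the unit.

The claim for the sphere is immediate, and $\pi_3\THH(\ZZ)=\ZZ/2$ by B\"okstedt \cite{bok}. For a field $F$ of characteristic zero, the Hochschild--Kostant--Rosenberg theorem gives $\pi_*\THH(F)=\Omega^*_{F/\mathbb{Q}}$. This vanishes in positive degrees exactly when $F$ is algebraic. In characteristic $p$, B\"okstedt's generator of $\pi_2\THH(\F_p)$ has nonzero image in $\pi_2\THH(\overline F)$ \cite[\S5]{hm}. It therefore has nonzero image in $\pi_2\THH(F)$.
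\end{proof}

\section{Some Examples}\label{sec:examples}

\subsection{Thom Spectra}

Let $R$ be an $\E_{k+1}$-ring spectrum, so that $LMod_R$ is $\E_k$-monoidal. Here \cite[Theorem 3.18]{bea} reaches only $\E_{k-1}$-monoidal structures on comodules. The following is a multiplicative form of \cite[Corollary 4.14]{bea} in the top degree.

\begin{prop}
Let $f\colon X\to Pic(R)$ be a map of $\E_k$-spaces. Then $R\otimes\Sigma^\infty_+X$ underlies a central bialgebra of $LMod_R$. The Thom spectrum $\mathrm{Th}(f)$ is an $\E_k$-algebra in its comodules, with coaction the Thom diagonal.
\end{prop}

\begin{proof}
Give $\D=LMod_R^X$ the Day convolution. Left Kan extension along $\ast\to X$ and along $p\colon X\to\ast$ gives $\E_k$-monoidal functors $s$ and $U=p_!$ with $Us\simeq id$. Convolution with $s(y)$ is the pointwise tensor product with $y$. So the constant diagram functor $U^R=p^*$ satisfies the projection formula.

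Theorem \ref{thm:central} gives a central bialgebra with underlying object $p_!p^*R\simeq R\otimes\Sigma^\infty_+X$, and an $\E_k$-monoidal lift of $p_!$ to its comodules. This lift takes the $\E_k$-algebra $f$ of $\D$ to an $\E_k$-algebra with underlying object $\mathrm{Th}(f)$. Since the lift is adjointable, the coaction is $p_!$ applied to the unit $f\to p^*p_!f$. That is the Thom diagonal, by the proof of \cite[Theorem 4.15]{bea}.
\end{proof}

\subsection{Graded Spaces}

The center cannot be replaced by $\C$ in Theorem \ref{thm:central}, even when $\C$ is symmetric monoidal. Let $\T$ denote the $\infty$-category of spaces.

\begin{prop}
Let $\C=\T_{/\ZZ}$ with the convolution product. For every finite $k\geq1$ there is a central bialgebra whose comodules are not equivalent in $\A_{/\C}$ to the comodules over any $(1,k)$-bialgebra in $\C$.
\end{prop}

\begin{proof}
Let $Y=K(\ZZ,k)\vee S^k$ and $G=\Omega^kY$. The retraction onto the first summand gives a split map of grouplike $\E_k$-spaces $q\colon G\to\ZZ$. This makes $\D=\T_{/G}$ an object of $(\A_{\C/})_{/\C}$, with $U=q_!$. The functor $U$ is conservative and preserves totalizations, and it has right adjoint $q^*$. So it is comonadic. The projection formula holds because translation by an element of $G$ is an equivalence between the corresponding fibers of $q$. By Theorem \ref{thm:central}, $\D$ comes from a central bialgebra.

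Suppose that it came from a bialgebra in $\C$. Then $U$ would be a map of right $\C$-modules in $\A$. Restricting the action to invertible objects and delooping $k$ times gives a map $Y\times K(\ZZ,k)\to Y$. It is the identity on $Y$, and on $K(\ZZ,k)$ it is a section of the retraction. Restrict it to $S^k\times S^k$, using the second summand of $Y$ and a generator of $\pi_kK(\ZZ,k)$. The fundamental classes $a,b\in H^k(Y;\ZZ)$ of the two summands pull back to $\iota_2$ and to $\iota_1+m\iota_2$ for some integer $m$. The product of these is nonzero, whereas $ab=0$ in the wedge. This is a contradiction.
\end{proof}

\subsection{Comodules over $\F_p$}

The structures $e(\theta)$ in the proof of Theorem \ref{thm:converse} can lie outside the image of $\beta_H$, but they are abstractly equivalent over $\C$ to structures in that image. Over $\F_2$ there is a stronger failure. It also shows that the section in Theorem \ref{thm:central} need not exist.

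\begin{prop}
Let $\C=LMod_{\F_p}$.
\begin{enumerate}
\item For $k=1$ and any coalgebra $H$, every point of $Mon_1(H)$ is equivalent in $\A_{/\C}$ to the comodules over a central bialgebra.
\item For $p=2$ there are a coalgebra $H$ and a point of $Mon_\infty(H)$ with the following property. For no $k\geq2$ is its underlying object of $\A_{/\C}$ equivalent to the comodules over a central bialgebra.
\end{enumerate}
\end{prop}

\begin{proof}
For (1), consider more generally a comonadic monoidal functor $U\colon\D\to\C$ such that $T_U$ preserves colimits. Then $\D$ is stable and presentable, and $U$ creates colimits. Hence $U^R$ preserves colimits, as does the tensor product of $\D$ in each variable. Assume that $p=0$ in $\pi_0End_\D(\one)$. This holds for $\D=LCoMod_H(\C)$, which is tensored over $\C$.

The Hopkins--Mahowald theorem identifies $\F_p$ with the free $\E_2$-ring in which $p=0$ \cite[Theorem 4.18]{mnn}. So there is an $\E_2$-map $\F_p\to End_\D(\one)$. By \cite[\S4.8.5]{ha} it corresponds to a colimit-preserving monoidal functor $s\colon\C\to\D$. The identity is the only $\E_2$-endomorphism of $\F_p$, so $Us\simeq id$. The projection formula holds for $y=\one$, and hence for all $y$ by passing to shifts and colimits. Now apply Theorem \ref{thm:central}.

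For (2), let $A$ be the free $\E_\infty$-ring with a nullhomotopy of $2$, as studied in \cite{szymik}. It is connective and $\pi_0A=\F_2$. Let
\[
\D=\mathrm{Tot}\;LMod_{\F_2^{\otimes_A(\bullet+1)}}
\]
be the symmetric monoidal $\infty$-category of descent data for $A\to\F_2$. The projection $U\colon\D\to\C$ is symmetric monoidal. It is comonadic, with comonad $\F_2\otimes_A-$, by \cite[4.7.5.2]{ha}. The fiber of $A\to\F_2$ is $1$-connective, so
\[
End_\D(\one)\simeq\mathrm{Tot}\;\F_2^{\otimes_A(\bullet+1)}\simeq A.
\]
The proof of (1) and Remark \ref{rem:envelope} show that $\D\simeq LCoMod_H(\C)$ over $\C$ for some coalgebra $H$.

If $\D$ came from a central bialgebra for some $k\geq2$, the section would give an $\E_3$-map $\F_2\to A$. Such a map splits $A\to\F_2$, so it is injective on mod $2$ homology. Now $\F_2\otimes A$ is the free $\E_\infty$-$\F_2$-algebra on a class $x$ of degree one. The class $\xi_1$ of the dual Steenrod algebra must therefore map to $x$. On classes of degree one the operation $Q^3$ is natural for $\E_3$-maps. By Steinberger's calculation $Q^3\xi_1=\xi_1^4$ \cite[III.2.2]{bmms}. In the free algebra, however, $x$ and $Q^3x$ are distinct polynomial generators \cite[IX.2.1]{bmms}. This is a contradiction.
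\end{proof}

\end{document}
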